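\documentclass[12pt]{article}
\usepackage{amssymb, amsthm, amsmath}

\title{Cyclic fixed points in fibres of the Wronski map,\\ one ribbon at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\ribbon}{\mathsf{SRT}^r}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\bt}{\mathrm{bot}}
\newcommand{\defn}[1]{\textbf{#1}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
The cyclic group of order $r$ acts on spaces of polynomials by rescaling
the variable. Purbhoo proved that the fixed points in a Richardson variety
with a prescribed generic Wronskian are reduced, and are counted by
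standard $r$-ribbon tableaux. We give a short proof of this theorem for all
skew shapes. In the standard affine charts of the Grassmannian, adding a
ribbon frees exactly one coordinate, while adding any other shape with $r$
boxes frees none. The theorem follows by induction, using the inverse
function theorem.
\end{abstract}


\section{Introduction}

\subsection{Wronskians}

Only finitely many $d$-dimensional spaces of polynomials have a given
Wronskian. This paper is about counting those that have a rotational
symmetry. We first set up the problem, keeping close to the notation
of~\cite{Pur}.

Let $\CC_k[z]$ be the space of polynomials of degree at most $k$. Given
$0<d<n$, let $X$ be the Grassmannian of $d$-dimensional subspaces of
$\CC_{n-1}[z]$, and put $N:=d(n-d)$. The \defn{Wronski map}
$\Wr:X\to\PP(\CC_N[z])$ sends the space $x$ with basis $f_1,\dots,f_d$ to
the class of
\[
  \Wr(x;z):=\det\big(f_j^{(i-1)}(z)\big)_{i,j=1,\dots,d}\,.
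\]

Let $\Lambda$ be the set of partitions
$\lambda=(\lambda^1\geq\dots\geq\lambda^d\geq0)$ with $\lambda^1\leq n-d$.
These correspond to the $d$-element subsets of $\{0,\dots,n-1\}$, via
\[
  J(\lambda):=\{\lambda^k+d-k \mid k=1,\dots,d\}\,.
\]
The non-zero polynomials in a space $x\in X$ have exactly $d$ different
degrees, and exactly $d$ different orders of vanishing at $0$. Define
$\tp(x),\bt(x)\in\Lambda$ by letting $J(\tp(x))$ be the set of degrees and
$J(\bt(x))$ the set of orders. The Schubert varieties for the flags at
$\infty$ and at $0$ are
\[
  X_\lambda:=\{x\in X\mid \tp(x)\subseteq\lambda\}
  \qquad\text{and}\qquad
  \Omega^\mu:=\{x\in X\mid \bt(x)\supseteq\mu\}\,.
\]
For $\mu\subseteq\lambda$, their intersection is the \defn{Richardson
variety} $X_{\lambda/\mu}$. It is \defn{compatible} with a polynomial $h$
if $h$ has degree $|\lambda|$ and vanishes to order exactly $|\mu|$ at $0$.

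\subsection{Cyclic symmetry and ribbons}

Fix $r\geq1$. The group $C_r$ of $r$th roots of unity acts on $X$ and on
$\PP(\CC_N[z])$ through the substitutions $z\mapsto\zeta z$. The fixed
points of the second action are the classes of the polynomials
\begin{equation}
\label{eqn:fixedpoly}
  h(z)=z^m(z^r+h_1)\dotsb(z^r+h_\ell)\,,
  \qquad h_1,\dots,h_\ell\in\CC^\times,\quad m+r\ell\leq N\,.
\end{equation}
Write $X^r$ for the fixed subscheme of $X$. For any $h$, compatible or not,
we form the scheme-theoretic intersection
\[
  X^r_{\lambda/\mu}(h):=X_{\lambda/\mu}\cap X^r\cap\Wr^{-1}(h)\,.
\]

An \defn{$r$-ribbon} is an edge-connected skew shape that has $r$ boxes and
no $2\times2$ square. We regard a \defn{standard $r$-ribbon tableau} of
shape $\lambda/\mu$ as a chain of partitions
$\mu=\lambda_0\subset\dots\subset\lambda_\ell=\lambda$ in which every
$\lambda_k/\lambda_{k-1}$ is an $r$-ribbon, and write
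$\ribbon(\lambda/\mu)$ for the set of these. Thus $|\ribbon(\mu/\mu)|=1$,
and for $\lambda\neq\mu$,
\begin{equation}
\label{eqn:recursion}
  |\ribbon(\lambda/\mu)|
  =\sum_{\substack{\mu\subseteq\nu\subset\lambda\\
                   \lambda/\nu\text{ an $r$-ribbon}}}|\ribbon(\nu/\mu)|\,.
\end{equation}

\subsection{Statement of the result}

Our purpose is to give a simpler proof of the main theorem of~\cite{Pur}.

\begin{theorem}[Purbhoo]
\label{thm:ribbon}
Fix $m$ and $\ell$. For all $(h_1,\dots,h_\ell)$ in a non-empty
Zariski-open subset of $(\CC^\times)^\ell$, the
polynomial~\eqref{eqn:fixedpoly} has the following property: whenever
$X_{\lambda/\mu}$ is compatible with $h$, the scheme $X^r_{\lambda/\mu}(h)$
is finite and reduced, and has exactly $|\ribbon(\lambda/\mu)|$ points.
\end{theorem}

For rectangular shapes, Purbhoo counted the same points in a second way,
and so reproved the cyclic sieving theorem of Rhoades~\cite{Rho}. That
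consequence has since been given other proofs, for example
in~\cite{FK,Wes}, but the only proof of Theorem~\ref{thm:ribbon} that we
know of is the original one \cite[Sections 4 and 5]{Pur}. It uses $r$-cores
and $r$-quotients to describe the components of $X^r$ as products of
Grassmannians, computes their initial ideals, estimates valuations of
Pl\"ucker coordinates over a field of Puiseux series with the help
of~\cite{Pur-Gr}, and ends with Hensel's lemma. One could instead use the
product decomposition to turn the count into a degree in a Segre embedding.
That route still needs $r$-quotients, together with the reducedness and the
degree of Richardson varieties, which essentially amount to the case $r=1$.

The proof below uses none of these, and does not assume the case $r=1$. We
let the leading coefficient of $h$ tend to zero, and show that the number
of fixed points obeys the recursion~\eqref{eqn:recursion}. Besides linear
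algebra, we need only the compactness of $X$, the inverse function theorem,
and Chevalley's theorem on constructible sets.

Induction of this kind is well established when there is no group action.
It goes back to Eisenbud and Harris~\cite{EH}, and Sottile developed it
under the name \emph{Schubert induction}~\cite{Sot1,Sot2}. The argument
closest to ours is that of Eremenko and Gabrielov \cite[Section 2]{EG}. They
add one small term to one basis polynomial and follow the Jacobian, and then
use the known degree of the Wronski map to see that no solution has been
missed. What we add is Lemma~\ref{lem:step}, which shows that ribbons are
the only steps available inside $X^r$, and the square system of equations in
Lemma~\ref{lem:equations}, which handles skew shapes at no extra cost. The
facts in Section~\ref{sec:plucker} are classical and are also used
in~\cite{Pur}; we include their proofs.

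\subsection{Outline}

In Section~\ref{sec:charts} we describe the fixed loci of Schubert varieties
in affine charts. In Section~\ref{sec:fibre} we write down equations for
$X^r_{\lambda/\mu}(h)$, carry out the induction, and deduce
Theorem~\ref{thm:ribbon}.


\section{$C_r$-fixed points in affine charts}
\label{sec:charts}

\subsection{Pl\"ucker coordinates}
\label{sec:plucker}

Given a basis of $x\in X$, form its $d\times n$ matrix of coefficients, with
columns indexed by the exponents $0,\dots,n-1$. For $\sigma\in\Lambda$, the
\defn{Pl\"ucker coordinate} $p_\sigma(x)$ is the minor in columns
$J(\sigma)$. By the Vandermonde formula, the monomials $z^j$,
$j\in J(\sigma)$, have Wronskian $q_\sigma z^{|\sigma|}$, where $q_\sigma>0$
is the product of the positive differences of elements of $J(\sigma)$. Hence
by multilinearity,
\begin{equation}
\label{eqn:wronskian}
  \Wr(x;z)=\sum_{\sigma\in\Lambda}q_\sigma\,p_\sigma(x)\,z^{|\sigma|}\,.
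\end{equation}

\begin{lemma}
\label{lem:extreme}
Among the partitions $\sigma$ with $p_\sigma(x)\neq0$, ordered by inclusion,
$\tp(x)$ is the greatest and $\bt(x)$ is the least. Consequently $\Wr(x;z)$
has degree $|\tp(x)|$, and vanishes to order $|\bt(x)|$ at $0$.
\end{lemma}

\begin{proof}
Take a basis of $x$ with degrees $b_1<\dots<b_d$. The minor in columns
$b_1,\dots,b_d$ is triangular and non-zero. The minor in columns
$j_1<\dots<j_d$ vanishes if $j_k>b_k$ for some $k$, because its first $k$
rows are then supported in $k-1$ columns. This proves the claim for
$\tp(x)$. For $\bt(x)$, argue in the same way with a basis having distinct
orders. The last statement follows from~\eqref{eqn:wronskian}.
\end{proof}

Thus $X_\lambda$ is cut out by the equations $p_\sigma=0$ for
$\sigma\not\subseteq\lambda$, and $\Omega^\mu$ by the equations $p_\sigma=0$
for $\sigma\not\supseteq\mu$. We give $X_\lambda$, $\Omega^\mu$ and
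$X_{\lambda/\mu}$ the scheme structures defined by these equations. They are
known to be reduced, but we do not need this. Indeed, using the reduced
structure would replace $X^r_{\lambda/\mu}(h)$ by a closed subscheme with
the same points, which changes nothing once $X^r_{\lambda/\mu}(h)$ is shown
to be reduced.

We also need the usual description of ribbons (see \cite[Section 2.7]{JK}).

\begin{lemma}
\label{lem:bead}
Let $\nu\subset\lambda$ with $|\lambda/\nu|=r$. Then $\lambda/\nu$ is an
$r$-ribbon if and only if $J(\lambda)$ is obtained from $J(\nu)$ by
replacing one element $i$ by $i+r$.
\end{lemma}

\begin{proof}
Let $a$ and $b$ be the first and last non-empty rows of $\lambda/\nu$. The
shape is a ribbon if and only if consecutive rows in this range share
exactly one column, that is, $\lambda^{k+1}=\nu^k+1$ for $a\leq k<b$. With
$J(\lambda)$ and $J(\nu)$ listed in decreasing order, this says that entry
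$k+1$ of the first list equals entry $k$ of the second, for $a\leq k<b$.
This happens exactly when $J(\lambda)$ arises from $J(\nu)$ by deleting one
entry (the $b$th) and inserting a larger one (in position $a$). The two
entries differ by $|\lambda|-|\nu|=r$.
\end{proof}

\subsection{Coordinate subspaces}

Let $U_\nu\subset X$ be the open set where $p_\nu\neq0$. Each $x\in U_\nu$
has a unique basis of the form
\[
  f_i=z^i+\sum_{j\notin J(\nu)}c_{ij}z^j\,,\qquad i\in J(\nu)\,,
\]
and the coordinates $c_{ij}$ identify $U_\nu$ with $\CC^N$. Computing minors
in this basis gives
\begin{equation}
\label{eqn:coordinate}
  c_{ij}=\pm\,p_\sigma/p_\nu\,,\qquad\text{where }
  J(\sigma)=\big(J(\nu)\setminus\{i\}\big)\cup\{j\}\,.
\end{equation}
Here $|\sigma|=|\nu|+j-i$.

For every $\sigma\in\Lambda$, the substitution $z\mapsto\zeta z$ multiplies
$p_\sigma/p_\nu$ by $\zeta^{|\sigma|-|\nu|}$. Therefore
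\begin{equation}
\label{eqn:congruence}
  p_\sigma/p_\nu=0\ \text{ on }X^r\cap U_\nu
  \qquad\text{unless }|\sigma|\equiv|\nu|\pmod r\,.
\end{equation}
In particular the action is diagonal in the coordinates $c_{ij}$, and the
scheme $X^r\cap U_\nu$ is the linear subspace on which $c_{ij}=0$ for
$j\not\equiv i\pmod r$. We call each remaining coordinate $c_{ij}$, with
$j\equiv i\pmod r$, a \defn{lower coordinate} if $j<i$, and an \defn{upper
coordinate} if $j>i$. Put
\[
  X^r_\lambda:=X^r\cap X_\lambda
  \qquad\text{and}\qquad
  A_\nu:=X^r_\nu\cap U_\nu\,.
\]

\begin{lemma}
\label{lem:cells}
As subschemes of the affine space $X^r\cap U_\nu$:
\begin{enumerate}
\item[(i)] $A_\nu$ is defined by the vanishing of the upper coordinates;
\item[(ii)] $\Omega^\nu\cap X^r\cap U_\nu$ is defined by the vanishing of
the lower coordinates.
\end{enumerate}
\end{lemma}

\begin{proof}
An upper coordinate has $|\sigma|>|\nu|$ in~\eqref{eqn:coordinate}, so it is
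one of the equations of $X_\nu$. Conversely, if all upper coordinates vanish
at $x$, then $\deg f_i=i$ for all $i$, so $\tp(x)=\nu$. Hence all equations
of $X_\nu$ vanish on this linear subspace, which proves (i). The proof of
(ii) is the same, with orders in place of degrees.
\end{proof}

The next lemma explains why ribbons appear in Theorem~\ref{thm:ribbon}.

\begin{lemma}
\label{lem:step}
Let $\nu\subset\lambda$ with $|\lambda/\nu|=r$.
\begin{enumerate}
\item[(i)] If $\lambda/\nu$ is not an $r$-ribbon, then
$X^r_\lambda\cap U_\nu=A_\nu$.
\item[(ii)] If $\lambda/\nu$ is an $r$-ribbon, then $X^r_\lambda\cap U_\nu$
is a coordinate subspace $A_\nu\times\CC$, on which the additional
coordinate is $s=\pm\,p_\lambda/p_\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
An upper coordinate $c_{ij}=\pm p_\sigma/p_\nu$ has $j\geq i+r$, and so
$|\sigma|\geq|\lambda|$. It is therefore one of the equations of
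$X_\lambda$, unless $\sigma=\lambda$. By Lemma~\ref{lem:bead}, there is one
such exception if $\lambda/\nu$ is a ribbon, and none otherwise. Conversely,
suppose all upper coordinates other than the possible exception vanish at
$x\in X^r\cap U_\nu$. Then the degrees of the $f_i$ form either $J(\nu)$ or
$J(\lambda)$, so $x\in X_\lambda$.
\end{proof}


\section{Counting fixed points of the fibre}
\label{sec:fibre}

\subsection{Equations for the fibre}

Fix $\mu\in\Lambda$, and let $m=|\mu|$. Write $\Lambda_\ell$ for the set of
$\lambda\in\Lambda$ with $\lambda\supseteq\mu$ and $|\lambda|=m+r\ell$.
Throughout, we assume $m+r\ell\leq N$. For $t\in\CC^\ell$, put
\[
  g_t(z):=z^m(1+t_1z^r+\dots+t_\ell z^{r\ell})\,.
\]
We allow $t_\ell=0$.

Let $\pi:U_\mu\to\CC^e$ be the list of all lower coordinates of the chart
$U_\mu$. Define
\[
  F_\ell:=(\pi,w_1,\dots,w_\ell):U_\mu\to\CC^e\times\CC^\ell\,,
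  \qquad\text{where }
  w_k:=\sum_{|\sigma|=m+rk}\frac{q_\sigma p_\sigma}{q_\mu p_\mu}\,.
\]

\begin{lemma}
\label{lem:equations}
For $\lambda\in\Lambda_\ell$ and $t\in\CC^\ell$, the scheme
$X^r_{\lambda/\mu}(g_t)$ is the subscheme of $X^r_\lambda\cap U_\mu$ defined
by $F_\ell=(0,t)$. If $\deg g_t=|\lambda|$, it lies in the open subscheme
$A_\lambda\cap U_\mu$.
\end{lemma}

\begin{proof}
Let $x$ be a point of $X^r_{\lambda/\mu}(g_t)$. By Lemma~\ref{lem:extreme},
$|\bt(x)|=m$, so $\bt(x)=\mu$ and $x\in U_\mu$. Likewise, if
$\deg g_t=|\lambda|$, then $\tp(x)=\lambda$ and $x\in U_\lambda$.

By Lemma~\ref{lem:cells}(ii), intersecting $X^r_\lambda\cap U_\mu$ with
$\Omega^\mu$ is the same as imposing $\pi=0$. On this intersection,
\eqref{eqn:wronskian} and~\eqref{eqn:congruence} give
\[
  \Wr(x;z)/(q_\mu p_\mu)=z^m(1+w_1z^r+\dots+w_\ell z^{r\ell})\,.
\]
So the fibre over $g_t$ is defined by the further equations $w_k=t_k$.
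\end{proof}

\subsection{The induction}

Call $t\in\CC^\ell$ \defn{good} if $\deg g_t=m+r\ell$, and the following
hold for every $\lambda\in\Lambda_\ell$:
\begin{enumerate}
\item[(a)] $X^r_{\lambda/\mu}(g_t)$ has exactly $|\ribbon(\lambda/\mu)|$
points;
\item[(b)] at each of these points, the restriction of $F_\ell$ to
$A_\lambda\cap U_\mu$ has invertible differential.
\end{enumerate}
In the next proposition and its proof, we use the Euclidean topology.

\begin{proposition}
\label{prop:induction}
The set of good points of $\CC^\ell$ has non-empty interior.
\end{proposition}

\begin{proof}
We use induction on $\ell$. If $\ell=0$, then $\lambda=\mu$. By
Lemma~\ref{lem:cells}(i), $F_0=\pi$ restricts to a linear isomorphism
$A_\mu\to\CC^e$, so (a) and (b) hold.

Let $\ell\geq1$, and choose a good point $t'\in\CC^{\ell-1}$. Since
$\Lambda_\ell$ is finite, it is enough to fix $\lambda\in\Lambda_\ell$ and
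prove (a) and (b) for all $t$ near $(t',0)$ with $t_\ell\neq0$. Note that
$g_{(t',0)}=g_{t'}$. Also, $\lambda$ contains no other partition of its own
size, so
\begin{equation}
\label{eqn:last}
  w_\ell=\frac{q_\lambda p_\lambda}{q_\mu p_\mu}
  \qquad\text{on }X^r_\lambda\cap U_\mu\,.
\end{equation}

Let $Z$ be the set of points of $X^r_{\lambda/\mu}(g_{t'})$. If $y\in Z$,
then by Lemma~\ref{lem:extreme} the partition $\nu=\tp(y)$ belongs to
$\Lambda_{\ell-1}$ and is contained in $\lambda$. For each such $\nu$, the
points $y\in Z$ with $\tp(y)=\nu$ are exactly the points of
$X^r_{\nu/\mu}(g_{t'})$. Since $t'$ is good, there are $|\ribbon(\nu/\mu)|$
of them. In particular, $Z$ is finite. Choose pairwise disjoint open
neighbourhoods $V_y$ of the points $y\in Z$ in $X^r_\lambda$, with
$V_y\subset U_{\tp(y)}\cap U_\mu$. We solve $F_\ell=(0,t)$ in each $V_y$,
writing $\nu=\tp(y)$.

\emph{Case 1: $\lambda/\nu$ is not a ribbon.} By Lemma~\ref{lem:step}(i),
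$V_y\subset A_\nu$, so $p_\lambda$ vanishes on $V_y$. By~\eqref{eqn:last},
there is no solution in $V_y$ when $t_\ell\neq0$.

\emph{Case 2: $\lambda/\nu$ is a ribbon.} By Lemma~\ref{lem:step}(ii), $V_y$
is open in $A_\nu\times\CC$, with last coordinate $s=\pm p_\lambda/p_\nu$.
By~\eqref{eqn:last} we have $w_\ell=us$, where
$u=\pm q_\lambda p_\nu/(q_\mu p_\mu)$ is nowhere zero on $V_y$. Since
$s(y)=0$, the differential of $F_\ell=(F_{\ell-1},w_\ell)$ on $V_y$ at the
point $y$ is
\[
  \begin{pmatrix}
    d_y\big(F_{\ell-1}|_{A_\nu\cap U_\mu}\big) & * \\
    0 & u(y)
  \end{pmatrix}.
\]
This is invertible, by property (b) of $t'$. By the inverse function
theorem, we may shrink $V_y$ so that $F_\ell$ maps it biholomorphically onto
a neighbourhood of $F_\ell(y)=(0,t',0)$. Then for every $t$ near $(t',0)$
there is exactly one solution in $V_y$, and the differential is invertible
there.

It remains to exclude solutions outside these neighbourhoods. The set
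$(X_{\lambda/\mu}\cap X^r)\setminus\bigcup_{y\in Z}V_y$ is compact, and its
image under $\Wr$ does not contain $g_{t'}$. Being closed, this image does
not contain $g_t$ for any $t$ near $(t',0)$.

Thus, for $t$ near $(t',0)$ with $t_\ell\neq0$, the points of
$X^r_{\lambda/\mu}(g_t)$ are in bijection with the points $y\in Z$ that fall
under Case~2. Their number is the right side of~\eqref{eqn:recursion}, which
proves (a). They lie in $A_\lambda\cap U_\mu$, which is open in
$X^r_\lambda$, so Case~2 also proves~(b).
\end{proof}

To pass from a Euclidean open set to a Zariski-open set, we use Chevalley's
theorem: the image of a constructible set under a morphism of varieties is
constructible \cite[Theorem 3.16]{Har}. It implies that a subset of
$\CC^\ell$ is constructible if it is defined from polynomial equations by
finitely many Boolean operations and quantifiers over $\CC$.

\begin{proof}[Proof of Theorem~\ref{thm:ribbon}]
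There are finitely many $\mu\in\Lambda$ of size $m$, so we may treat each
one separately. Conditions (a) and (b) say that a system of algebraic
equations has a specified number of solutions, and that a Jacobian matrix is
invertible at each of them. Hence the set of good $t\in\CC^\ell$ is
constructible. By Proposition~\ref{prop:induction} it is Zariski-dense, so
it contains a non-empty Zariski-open set $G$.

Let $t\in G$ and $\lambda\in\Lambda_\ell$. By (a), $X^r_{\lambda/\mu}(g_t)$
is finite, with $|\ribbon(\lambda/\mu)|$ points. By (b) and
Lemma~\ref{lem:equations}, its Zariski tangent spaces are zero, so it is
reduced.

Finally, the polynomial~\eqref{eqn:fixedpoly} is a scalar multiple of $g_t$,
where $t_k$ is the $k$th elementary symmetric function of
$h_1^{-1},\dots,h_\ell^{-1}$. This defines a morphism
$(\CC^\times)^\ell\to\CC^\ell$ whose image contains every $t$ with
$\deg g_t=m+r\ell$. The preimage of $G$ is therefore a non-empty
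Zariski-open set with the required property.
\end{proof}

\begin{example}
Let $d=2$, $n=4$, $r=2$ and $\lambda/\mu=22/\varnothing$. The fixed points
in $U_\varnothing$ are the spaces $\langle 1+az^2,\ z+bz^3\rangle$, with
Wronskian $1+(3b-a)z^2+abz^4$. The equations of the fibre are
\[
  3b-a=t_1\,,\qquad ab=t_2\,.
\]
When $t_1\neq0$ and $t_2=0$, the solutions are $(a,b)=(0,t_1/3)$ and
$(-t_1,0)$, with $\nu=2$ and $\nu=11$ respectively. Both persist for small
$t_2$, and they account for the two domino tableaux of shape $22$.

For Case~1, take $\lambda/\mu=21/1$ instead. Here $Z$ consists of
$y=\langle1,z^2\rangle$, and $\lambda/\tp(y)$ is disconnected. The point $y$
is isolated in $X^r$, so it does not persist when $t_1\neq0$.
\end{example}

\begin{remark}
Like the proof in~\cite{Pur}, the argument yields a bijection for suitably
chosen polynomials. Suppose the points over $g_{t'}$ have been labelled by
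ribbon tableaux. In Case~2, label the solution in $V_y$ by the tableau of
$y$ with the ribbon $\lambda/\nu$ appended. For the values of $t$ produced
by the induction, this is a bijection from $X^r_{\lambda/\mu}(g_t)$ to
$\ribbon(\lambda/\mu)$.
\end{remark}


\begin{thebibliography}{99}

\bibitem{EH}
D. Eisenbud and J. Harris,
\emph{Divisors on general curves and cuspidal rational curves},
Invent. Math. \textbf{74} (1983), 371--418.

\bibitem{EG}
A. Eremenko and A. Gabrielov,
\emph{Degrees of real Wronski maps},
Discrete Comput. Geom. \textbf{28} (2002), 331--347.

\bibitem{FK}
B. Fontaine and J. Kamnitzer,
\emph{Cyclic sieving, rotation, and geometric representation theory},
Selecta Math. \textbf{20} (2014), 609--625.

\bibitem{Har}
J. Harris,
\emph{Algebraic Geometry: A First Course},
Springer, 1992.

\bibitem{JK}
G. James and A. Kerber,
\emph{The Representation Theory of the Symmetric Group},
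Addison-Wesley, 1981.

\bibitem{Pur-Gr}
K. Purbhoo,
\emph{Jeu de taquin and a monodromy problem for Wronskians of polynomials},
Adv. Math. \textbf{224} (2010), 827--862.

\bibitem{Pur}
K. Purbhoo,
\emph{Wronskians, cyclic group actions, and ribbon tableaux},
Trans. Amer. Math. Soc. \textbf{365} (2013), 1977--2030; arXiv:1104.0870.

\bibitem{Rho}
B. Rhoades,
\emph{Cyclic sieving, promotion, and representation theory},
J. Combin. Theory Ser. A \textbf{117} (2010), 38--76.

\bibitem{Sot1}
F. Sottile,
\emph{The special Schubert calculus is real},
Electron. Res. Announc. Amer. Math. Soc. \textbf{5} (1999), 35--39.

\bibitem{Sot2}
F. Sottile,
\emph{Some real and unreal enumerative geometry for flag manifolds},
Michigan Math. J. \textbf{48} (2000), 573--592.

\bibitem{Wes}
B. W. Westbury,
\emph{Interpolating between promotion and the long cycle},
arXiv:1906.07146.

\end{thebibliography}

\end{document}
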